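\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\tilde{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rmin}{\mathrm{R}_{\min}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\One}{\mathrm{1IN3}}
\newcommand{\mi}{\mathrm{mi}}
\newcommand{\elel}{\mathrm{ll}}
\title{A sum of squares trichotomy for ordering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordering problem, or temporal constraint satisfaction problem, asks whether $n$ elements can be ordered subject to constraints from a fixed finite list. We classify all such problems by how hard their infeasible instances are for the sum of squares hierarchy (SOS). There are exactly three cases. Either constant degree always suffices, or polynomial size always suffices but degree $n^{\Omega(1)}$ is needed, or size $2^{\Omega(n)}$ is needed. The middle case does not occur over finite domains, and every problem in it can express the ordering principle. The same trichotomy holds for resolution and Sherali--Adams.
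\end{abstract}

\section{Introduction}
The difficulty of a statement for the sum of squares hierarchy (SOS) can be measured by the degree of its proofs or by their size. For constraint satisfaction problems (CSPs) over a fixed finite domain, these two measures give the same classification. Either all infeasible instances have constant degree refutations, or some need linear degree and exponential size \cite{AO,TZ,AH}.

Statements about orderings behave differently. The basic example is the ordering principle, which says that a finite order has a minimal element. It was proposed as a hard formula by Krishnamurthy \cite{Kri} and given a short resolution proof by St\aa lmarck \cite{Sta}. Versions of it nevertheless need large width in resolution \cite{BG} and large degree in polynomial calculus \cite{GL}. Potechin \cite{Pot20} showed that its SOS degree on $n$ elements is $n^{1/2\pm o(1)}$, for an encoding whose equations count the elements below each element.

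Is this an isolated example? Which statements about orderings have low degree proofs, which have short proofs only at high degree, and which have no short proofs? We answer these questions for all temporal CSPs. This class was classified computationally by Bodirsky and K\'ara \cite{BK1}. It includes betweenness, cyclic ordering, ORD-Horn reasoning and AND/OR precedence constraints.

\subsection{Our Results}
An \emph{ordering language} $\Gamma$ is a finite set of relations on $\Q$, including equality, such that membership in each relation depends only on the relative order of the entries. An \emph{instance} imposes relations of $\Gamma$ on tuples of elements $a_1,\dots,a_n$. Three relations govern the answer:
\begin{align*}
\Rmin&=\{(a,b,c)\in\Q^3: a>\min(b,c)\},\\
\X&=\{(a,b,c)\in\Q^3: \text{exactly two entries equal }\min(a,b,c)\},\\
\One&=\{(1,0,0),(0,1,0),(0,0,1)\}\subseteq\{0,1\}^3.
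\end{align*}
An instance of $\Rmin$ is infeasible exactly when it forbids some set of elements to have a minimum, so $\Rmin$ is the constraint form of the ordering principle. Below, ``pp-constructs'' is the standard notion of expressing one relation by a gadget made of others. We recall it in Section \ref{sec:algebra}.

\begin{theorem}\label{thm:main}
Every ordering language $\Gamma$ falls in exactly one of the following cases.
\begin{enumerate}
\item $\Gamma$ pp-constructs neither $\Rmin$ nor $\One$. Then every infeasible instance has an SOS refutation of degree $O(1)$.
\item $\Gamma$ pp-constructs $\Rmin$, but neither $\X$ nor $\One$. Then every infeasible instance has an SOS refutation of size $n^{O(1)}$, and there are arbitrarily large infeasible instances which need degree $\Omega(n^{1/10})$.
\item $\Gamma$ pp-constructs $\X$ or $\One$. Then there are arbitrarily large infeasible instances which need size $2^{\Omega(n)}$.
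\end{enumerate}
\end{theorem}

The implied constants depend on $\Gamma$. The lower bounds allow arbitrary real coefficients. The upper bounds are proved in resolution, so the theorem also holds for Sherali--Adams and for resolution, with width in place of degree.

The two boundaries are the ones which Bodirsky and Rydval \cite{BR} found for Datalog and for fixed-point logic, and we use their algebraic classification. Case 1 follows directly from known results. Our contribution is cases 2 and 3. Two standard tools do not reach case 3. The size/degree trade-off of Atserias and Hakoniemi \cite{AH} gives nothing at degree $\Theta(n)$, since there are $\Theta(n^2)$ comparison variables. The finite domain theory does not cover $\X$, which pp-constructs linear equations over no nontrivial finite abelian group \cite{BR}.

We also show that for local constraints, the upper bound of \cite{Pot20} can be improved.

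\begin{theorem}\label{thm:cube}
Every infeasible instance of $\Rmin$ on $n$ elements has an SOS refutation of degree $O(n^{1/3}\log^{2/3}n)$.
\end{theorem}

\subsection{Outline}
Section \ref{sec:prelim} contains definitions and the results we quote. Section \ref{sec:upper} proves the upper bounds. After an overview in Section \ref{sec:overview}, Sections \ref{sec:degree} and \ref{sec:size} prove the degree and size lower bounds. Section \ref{sec:together} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Sum of Squares Proofs and Pseudo-expectation Values}
Each Boolean variable $x$ has a twin $\bar x=1-x$, and a monomial is a product of variables and twins. For a clause $C$, let $v_C$ be the monomial which is $1$ exactly when $C$ is violated.

\begin{definition}
An SOS refutation of a set of clauses is an identity
\[
-1=\sum_C f_Cv_C+\sum_j g_j^2
\]
which holds at all Boolean points. Its degree is the largest degree of any $f_Cv_C$ or $g_j^2$. Its size is the total number of monomials in the real polynomials $f_C$ and $g_j$.
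\end{definition}

\begin{definition}
Degree $d$ pseudo-expectation values for a system of equations are a linear functional $\E$ such that $\E[1]=1$, $\E[g^2]\ge0$ when $\deg g\le d/2$, and $\E$ vanishes on all multiples of the equations which have degree at most $d$.
\end{definition}

Such a functional rules out a degree $d$ refutation. By Cauchy--Schwarz, if $\E[h^2]=0$ then $\E[gh]=0$, provided $g$ and $h$ have degree at most $d/2$.

A resolution refutation with $S$ clauses and width $w$ gives a Sherali--Adams refutation, and hence an SOS refutation, of size polynomial in $S$ and degree $O(w)$ \cite{DMR,ALN}. We allow weakening and tautological clauses in resolution, since they can be removed at no cost.

\subsection{Clauses for an Ordering Problem}
For $i\ne j$, the variable $x_{ij}$ means $a_i<a_j$. We also write it as $(i<j)$. An instance is encoded by the following clauses.
\begin{enumerate}
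\item The \emph{order clauses} $\neg x_{ij}\vee\neg x_{ji}$ and $\neg x_{ik}\vee x_{ij}\vee x_{jk}$, for distinct $i,j,k$. They say that $x$ describes a weak order, that is, an order in which ties are allowed.
\item For each constraint, and each assignment to the variables on its scope which does not describe a satisfying tuple, the clause excluding that assignment.
\end{enumerate}
If a clause follows from available clauses which together involve $O(1)$ elements, then it has a resolution derivation of constant size and width. We call this a \emph{local step}. Any two encodings of a constraint by clauses on its scope are related by local steps, so the choice in item 2 is unimportant.

\subsection{The Algebraic Classification}\label{sec:algebra}
A pp-formula is an existentially quantified conjunction of relations of $\Gamma$. A pp-formula $\psi$ with $3m$ free variables defines a ternary relation on $\Q^m$. We say that $\Gamma$ \emph{pp-constructs} a ternary relation $R$ if, for some $\psi$, there are homomorphisms from $R$ to $\psi$ and from $\psi$ to $R$. The same definition applies to finite domains. This notion is transitive, and $\One$ pp-constructs every relation on a finite set \cite{BOP}.

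An instance $J$ of a ternary relation gives an instance $\psi(J)$ of $\Gamma$. It has $m$ elements for each variable of $J$. For each constraint of $J$ it has a copy of $\psi$, with fresh elements for the quantified variables.

A binary operation \emph{preserves} $\Gamma$ if each relation is closed under applying it entrywise. Since our relations depend only on order, it is enough to say how an operation orders the pairs $(a,b)$. Besides $\min$, we need two operations from \cite{BK1,BK2}.
\begin{enumerate}
\item $\mi$ orders pairs by $\min(a,b)$. Pairs with the same minimum form three classes, according to whether $a=b$, $a>b$ or $a<b$. The class $a=b$ comes first, and the other two follow in a fixed order.
\item $\elel$ puts the pairs with $a\le0$ first, in lexicographic order of $(a,b)$. The pairs with $a>0$ follow, in lexicographic order of $(b,a)$.
\end{enumerate}
The \emph{dual} of an operation $f$ is $-f(-a,-b)$.

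\begin{theorem}[Bodirsky and Rydval \cite{BR}, Theorems 1.2 and 1.3]\label{thm:BR}
\
\begin{enumerate}
\item The CSP of $\Gamma$ is expressible in Datalog if and only if $\Gamma$ pp-constructs neither $\Rmin$ nor $\One$.
\item $\Gamma$ pp-constructs neither $\X$ nor $\One$ if and only if it is preserved by $\min$, $\mi$, $\elel$, one of their duals, or a constant operation.
\end{enumerate}
\end{theorem}

\section{Upper Bounds}\label{sec:upper}
\subsection{Constant Degree}
\begin{proposition}\label{prop:const}
If the CSP of $\Gamma$ is expressible in Datalog, then its infeasible instances have resolution refutations of constant width.
\end{proposition}
\begin{proof}
The $k$-consistency procedure starts with all weak orders on sets of at most $k$ elements which satisfy the constraints inside the set. It deletes an order if one of its restrictions is absent, or if it has fewer than $k$ elements and all of its extensions to some further element are absent. By Bodirsky and Dalmau \cite{BD}, there is a $k$ for which this procedure deletes everything on every infeasible instance. The clause excluding a deleted order follows from earlier such clauses by a local step.
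\end{proof}

\subsection{Polynomial Size}
\begin{theorem}\label{thm:poly}
If $\Gamma$ is preserved by $\min$, $\mi$, $\elel$, one of their duals, or a constant operation, then its infeasible instances have resolution refutations of polynomial size.
\end{theorem}

If a single constraint is unsatisfiable then one local step suffices, so we assume there is no such constraint. This settles the constant case, where we can then make all elements equal. The dual cases follow by reversing the order.

For the remaining cases we use the free sets of Bodirsky and K\'ara \cite{BK1,BK2}, and we reprove the facts we need. Their algorithms reason about which elements of a set can be minimal. There is no variable for this, but its negation is a clause. For a set $V$ of elements and $v\in V$, put
\[
N_V(v)=\bigvee_{u\in V\setminus\{v\}}(u<v).
\]
The second part of the next lemma is St\aa lmarck's induction.

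\begin{lemma}\label{lem:induction}
Let $A$ be any clause.
\begin{enumerate}
\item For distinct $v,z\in V$, we can derive $N_{V\setminus\{z\}}(v)\vee(v<z)\vee A$ from $N_V(z)\vee A$ in $O(n)$ steps.
\item If $V\ne\emptyset$, we can derive $A$ from the clauses $N_V(v)\vee A$, $v\in V$, in $O(n^3)$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, resolve each literal $(u<z)$ with $u\neq v$ against $\neg(u<z)\vee(u<v)\vee(v<z)$. For part 2, fix $z\in V$. For each $v\ne z$, combine part 1 with $N_V(v)\vee A$ and $\neg(v<z)\vee\neg(z<v)$ to get $N_{V\setminus\{z\}}(v)\vee A$. Repeat until one element is left.
\end{proof}

\begin{definition}
Given $V$ and a constraint $c$, let $T_c$ be the part of its scope which lies in $V$. Each tuple satisfying $c$ determines a subset of $T_c$, namely the elements of $T_c$ whose value is least. Let $\mathcal M_c$ be the family of these subsets. A nonempty $S\subseteq V$ is \emph{free in $V$} if $S\cap T_c\in\mathcal M_c\cup\{\emptyset\}$ for all $c$.
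\end{definition}

\begin{lemma}\label{lem:closure}
If $\min$ preserves $\Gamma$, then each $\mathcal M_c$ is closed under unions. If $\mi$ or $\elel$ preserves $\Gamma$, then each $\mathcal M_c$ is closed under nonempty intersections. If $\elel$ preserves $\Gamma$, $S$ is free in $V$, and $S'$ is free in $S$, then $S'$ is free in $V$.
\end{lemma}
\begin{proof}
Translate two satisfying tuples $t,t'$ so that both have minimum $0$ on $T_c$, attained on the sets $M$ and $M'$. On $T_c$, the tuple $\min(t,t')$ is least on $M\cup M'$, and $\mi(t,t')$ is least on $M\cap M'$ if this set is nonempty. The tuple $\elel(t,t')$ is least on the elements of $M$ which minimize $t'$ over $M$. This gives both claims about $\elel$.
\end{proof}

\begin{lemma}\label{lem:sat}
The instance is feasible in each of the following cases.
\begin{enumerate}
\item $\min$ or $\mi$ preserves $\Gamma$, and every nonempty $V$ has a free set.
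\item $\elel$ preserves $\Gamma$, and every nonempty $V$ has a free set of size one.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $|V|$, we build a weak order on $V$ such that each constraint $c$ has a satisfying tuple inducing this order on $T_c$. In case 2 the order has no ties. Take a free set $S$, order $V\setminus S$ inductively, and put $S$ at the bottom as one tied class.

Only constraints $c$ which meet $S$ need checking. Let $t'$ be the tuple given by induction, and let $t$ be a satisfying tuple whose least elements in $T_c$ are $S\cap T_c$. In case 1, apply an increasing bijection of $\Q$ to $t$ so that its entries on $S\cap T_c$ lie below all entries of $t'$, and its entries on $T_c\setminus S$ lie above them. Then $\min(t,t')$ and $\mi(t,t')$ both induce the desired order. In case 2, translate $t$ to have minimum $0$ on $T_c$. Then $\elel(t,t')$ induces the desired order, because $t'$ has no ties on $T_c\setminus S$.
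\end{proof}

\begin{lemma}\label{lem:propagate}
The following derivations have polynomial size.
\begin{enumerate}
\item If $\min$ preserves $\Gamma$ and $V$ has no free set, we can derive $N_V(v)$ for all $v\in V$.
\item Suppose $\mi$ or $\elel$ preserves $\Gamma$, and let $v\in V$. Either we can derive $N_V(v)$, or there is a free set $S\ni v$ such that we can derive $N_V(v)\vee\neg(v<y)$ for all $y\in S\setminus\{v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, let $Z$ be the set of elements $z$ for which $N_V(z)$ has been derived. Suppose that for some $c$ and some $v\in T_c\setminus Z$, every member of $\mathcal M_c$ containing $v$ meets $Z$. A local step gives
\[
N_{T_c}(v)\vee\bigvee_{z\in Z\cap T_c}\neg(v<z).
\]
Lemma \ref{lem:induction} gives $N_V(v)\vee(v<z)$ for each such $z$. So we derive $N_V(v)$ and add $v$ to $Z$. When this process stops, each $T_c\setminus Z$ is a union of members of $\mathcal M_c$. Hence $V\setminus Z$ is free or empty, so $Z=V$.

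For part 2, start with $S=\{v\}$ and maintain the stated clauses. If $S$ is not free, choose $c$ with $S\cap T_c\notin\mathcal M_c\cup\{\emptyset\}$, and let
\[
B=\bigvee_{u\in T_c\setminus\{v\}}(u<v)\ \vee\bigvee_{y\in (S\cap T_c)\setminus\{v\}}(v<y).
\]
If $B$ is false, then all elements of $S\cap T_c$ are tied with $v$ and are least in $T_c$. So if no member of $\mathcal M_c$ contains $S\cap T_c$, a local step gives $B$, and resolving with the maintained clauses gives $N_V(v)$. Otherwise there is a smallest such member, and it contains some $z\notin S$. A local step gives $B\vee\neg(v<z)$. We derive $N_V(v)\vee\neg(v<z)$ and add $z$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
If some nonempty $V$ has no free set, then Lemmas \ref{lem:propagate} and \ref{lem:induction} give the empty clause. Otherwise, by Lemma \ref{lem:sat}, we are in the case of $\elel$, and some $V$ has an inclusion-minimal free set $S$ with $|S|\ge2$. By Lemma \ref{lem:closure}, no proper subset of $S$ is free in $S$. Applying Lemma \ref{lem:propagate} to $S$, we get $N_S(v)\vee\neg(v<z)$ for all distinct $v,z\in S$.

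Fix distinct $y,z\in S$. For every $v\in S$ we obtain $N_S(v)\vee\neg(y<z)$. We already have this clause for $v=y$, it is a tautology for $v=z$, and otherwise it follows using $\neg(y<z)\vee(y<v)\vee(v<z)$. Lemma \ref{lem:induction} now gives $\neg(y<z)$, and symmetrically $\neg(z<y)$. Local steps then derive all clauses of the instance in which $z$ is replaced by $y$. This instance is infeasible and has $n-1$ elements, so we finish after at most $n$ rounds.
\end{proof}

\subsection{An $O(n^{1/3}\log^{2/3}n)$ Degree Upper Bound for $\Rmin$}
We combine the Chebyshev argument of \cite{Pot20} with $d$ steps of descent. The same balance appears in Aaronson's quantum algorithm for local search \cite{Aar}.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
There is a nonempty set $V$ in which every $v$ has a constraint $a_v>\min(a_y,a_z)$ with $y,z\in V$. Otherwise we could build a solution from the bottom up, always choosing an element with no such constraint among the remaining ones. Restrict to $V$. Break ties by index to get a linear order $\prec$, whose indicators are literals, and let $r_v=\sum_{u\neq v}[u\prec v]$. All identities below hold modulo the clauses.

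In a set of $k+1$ elements, the indicators of being largest sum to $1$. This can be derived in degree $O(k)$ by inserting one element at a time, as in \cite{Pot20}. Hence $\sum_v\binom{r_v}{k}=\binom{|V|}{k+1}$. By linearity, $\sum_vq(r_v)=\sum_{k=0}^{|V|-1}q(k)$ in degree $O(\deg q)$, for every polynomial $q$.

Next, start at $v$ and use $1=x_{yv}+\bar x_{yv}x_{zv}$ to move to a smaller element, where $x_{vv}=0$. Doing this $d$ times writes $1=\sum_\pi m_\pi$, where each monomial $m_\pi$ has degree at most $2d$ and asserts a descending path $\pi$ of $d$ steps from $v$. Paths which repeat an element vanish in degree $O(d)$. For the others, $m_\pi(r_v-d)=\sum_{u\notin\pi}m_\pi[u\prec v]$. Thus $r_v-d$ is a sum of squares in degree $O(d)$.

A scaled Chebyshev polynomial $T$ of degree $O(\sqrt{n/d}\,\log n)$ satisfies $|T|\le1$ on $[d,n]$ and $|T(0)|>n$. The sum of squares $\sum_v(r_v-d)T(r_v)^2$ therefore equals a constant which is at most $n^2-dT(0)^2<0$. Take $d=\lceil n^{1/3}\log^{2/3}n\rceil$.
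\end{proof}

\section{Lower Bound Overview}\label{sec:overview}
The two lower bounds use different pseudo-expectation values.
\begin{enumerate}
\item For the degree bound, we need an order in which every element points to a smaller one. A forest satisfies this except at its roots. We take one tree together with $s$ disjoint paths, so that there are $s+1$ roots, and we set $s=-1$. This removes the roots but creates negative counts. The tree is a comb, chosen so that its first tooth cancels the negative path everywhere except near the bottom. The comb is periodic, so the remaining negative terms are controlled by an inequality for polynomials in one variable.

Counting at an impossible parameter value is the idea behind Grigoriev's knapsack bound \cite{Gri2} and the stories of \cite{Pot19}. It is also related to Kraj\'{\i}\v{c}ek's use of Euler characteristics \cite{Kra}. Reducing to one variable by symmetry follows \cite{Pot20}.

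\item For the size bound, we make each element a local function of the variables of an expanding system of linear equations. A random restriction then kills every monomial whose comparisons contain a large matching, and the other monomials are expanded over a small vertex cover. Splitting into these two cases is a device from lower bounds for $k$-DNF resolution \cite{SBI,Ale}.
\end{enumerate}

\section{The Degree Lower Bound}\label{sec:degree}
The \emph{pointer equations} on $[n]$ have Boolean variables $x_{uv}$ and $p_{uv}$ for $u\ne v$, where $p_{uv}$ means that $u$ points to $v$. They consist of the Boolean equations, the order clauses, and
\[
p_{uv}p_{uw}=0\quad(v\ne w),\qquad p_{uv}(1-x_{vu})=0,\qquad \sum_{v\ne u}p_{uv}=1.
\]

\begin{theorem}\label{thm:pointer}
For every $D\geq 1$ there is an $n=O(D^5)$ such that the pointer equations on $[n]$ have degree $D$ pseudo-expectation values.
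\end{theorem}

\subsection{The Candidate Pseudo-expectation Values}
Put $\Lambda=6D$, $W=720D^2+1$ and $H=(W+1)\Lambda$. For an integer $s\ge0$, we define a forest $F_s$ with layers $0,\dots,H-1$. Each vertex outside layer $0$ has a parent one layer below it. The forest consists of:
\begin{enumerate}
\item a \emph{spine}, which is a path through all the layers;
\item for $j=1,\dots,W$, a \emph{tooth}, which is a path through layers $j\Lambda,\dots,H-1$ whose lowest vertex has its parent on the spine;
\item $s$ further disjoint paths through all the layers.
\end{enumerate}
Let $n=\Lambda W(W+1)/2$ be the total size of the teeth. Then $|F_s|=n+(s+1)H$.

In this section we expand twins, so monomials contain only the variables $x_{uv}$ and $p_{uv}$. A \emph{pattern} is a finite set of vertices with some conditions of the forms $u<v$ and $u\to v$. A monomial defines a pattern on its indices. A \emph{homomorphism} from a pattern to $F_s$ is a map which satisfies the conditions, where $u<v$ compares layers and $u\to v$ says that $v$ is the parent of $u$.

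A \emph{component} of a pattern is a connected component of its arrows. Fix layers for the vertices which are compatible with all the conditions. The number of homomorphisms with these layers is a product with one factor for each component. Each factor is $s$ plus an integer independent of $s$. Moreover:
\begin{enumerate}
\item[(F1)] If the component lies below layer $\Lambda$, its factor is $s+1$. Indeed, these layers consist of $s+1$ disjoint paths.
\item[(F2)] Raising the component by $\Lambda$ layers, within the forest, increases its factor by $1$. Indeed, layers $\Lambda,\dots,H-1$ form a copy of layers $0,\dots,H-1-\Lambda$ together with one more path, the first tooth.
\end{enumerate}

By M\"obius inversion, the number $\mathrm{inj}_s(P)$ of injective homomorphisms of $P$ is a fixed linear combination of the homomorphism counts of the quotients of $P$. This remains true if we prescribe the layer or the image of some vertices. In particular, $\mathrm{inj}_s(P)$ is a polynomial in $s$. Write $(n)_k=n(n-1)\cdots(n-k+1)$.

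\begin{definition}
If a monomial $M$ has pattern $P$ with $k$ vertices, let $\E[M]=\mathrm{inj}_{-1}(P)/(n)_k$.
\end{definition}

Adding an unconstrained vertex to $P$ multiplies $\mathrm{inj}_s(P)$ by $|F_s|-k$, which is $n-k$ at $s=-1$. So unused indices may be added without changing the value. Clearly $\E[1]=1$, and $\E$ is invariant under permutations of $[n]$.

\begin{lemma}\label{lem:equations}
$\E$ vanishes on all multiples of the pointer equations which have degree at most $D$.
\end{lemma}
\begin{proof}
All equations except $\sum_vp_{uv}=1$ hold under every injective map of their indices into $F_s$. Their multiples therefore give polynomial identities in $s$, which also hold at $s=-1$.

For the last equation, let $M$ have pattern $P$ with $k\le2D+1$ vertices, including $u$. The $n-k$ choices of $v$ outside $P$ all give the same pattern, so
\[
(n)_k\,\E\Big[M\Big(1-\sum_vp_{uv}\Big)\Big]
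\]
is the value at $s=-1$ of the number of injective homomorphisms of $P$ under which $u$ has no parent. Such a $u$ is in layer $0$. In every quotient of $P$, its component then lies below layer $\Lambda$. By (F1), this number is divisible by $s+1$ as a polynomial.
\end{proof}

\subsection{Reducing to a Single Variable}
Let $\deg g\le D/2$, so that each monomial of $g$ has at most $D$ indices. We must show that $\E[g^2]\ge0$. We use Theorem 4.1 of \cite{Pot19}; see also \cite{RSST}. It states that for any symmetric linear functional $\E$, the value $\E[g^2]$ is a sum of values $\E[g'^2]$, where each $g'$ has at most $D$ indices per monomial and is invariant under all permutations fixing pointwise some set $I$ with $|I|\le D$. So we may assume that $g$ has this form, with $I\ne\emptyset$.

Then $g=\sum_Pc_P[P]$, where each pattern $P$ consists of $I$ and at most $D$ other vertices. Here $[P]$ is the sum of the monomials obtained by giving these other vertices distinct indices outside $I$. For an injective map $\varphi:I\to F_s$, define
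\[
h_s(\varphi)=\sum_Pc_P\cdot\#\{\text{injective homomorphisms of $P$ which extend }\varphi\}.
\]
Let $Q_s(\lambda)$ be the sum of $h_s(\varphi)^2$ over all $\varphi$ whose lowest image is in layer $\lambda$.

The product $[P][P']$ is the sum of $[R]$ over all ways of gluing $P$ to $P'$ along $I$ and along a partial matching of their other vertices. The extension counts multiply by the same rule. Each $R$ has at most $3D$ vertices, and $\E[\,[R]\,]=\mathrm{inj}_{-1}(R)/(n)_{|I|}$.

The condition that a given $i\in I$ is the first index with lowest image is a polynomial in the comparisons within $I$. Hence $Q_s(\lambda)$ is a linear combination, with coefficients independent of $s$ and $\lambda$, of numbers
\begin{equation}\label{eq:marked}
\#\{\text{homomorphisms of $R$ to $F_s$ which send a marked vertex to layer }\lambda\},\qquad |R|\le3D.
\end{equation}
It is therefore a polynomial in $s$. Writing $Q=Q_{-1}$, we have
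\begin{equation}\label{eq:sum}
(n)_{|I|}\,\E[g^2]=\sum_{\lambda=0}^{H-1}Q(\lambda).
\end{equation}

\begin{lemma}\label{lem:Q}
\
\begin{enumerate}
\item $Q(\lambda)=0$ for $\lambda<3D$.
\item $Q(\lambda)\ge0$ for $\lambda\ge9D$.
\item For $3D\le\lambda\le H-1-3D$, the function $Q$ agrees on each residue class modulo $\Lambda$ with a polynomial of degree at most $6D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, the component of the marked vertex in \eqref{eq:marked} lies below layer $6D=\Lambda$, so (F1) applies.

For part 2, consider the layers from $\Lambda$ upwards. In these layers, the first tooth and the $s$ extra paths are $s+1$ interchangeable paths which are disconnected from everything else. Group the maps $\varphi$ into orbits under permutations of these paths. An orbit $O$ which uses $j(O)$ of them has $(s+1)_{j(O)}$ members, and the list of orbits is the same for all $s\ge|I|$.

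Expand $h_s(\varphi)$ in homomorphism counts of patterns with at most $2D$ vertices, and fix the layers of the vertices. A component which meets $I$ stays above layer $\lambda-2D\geq\Lambda$. Its number of placements extending $\varphi$ therefore depends only on $O$, and not on $s$. Every other component contributes a linear polynomial in $s$ which does not depend on $\varphi$. Thus $h_s(\varphi)=h_O(s)$ for a real polynomial $h_O$, and
\[
Q_s(\lambda)=\sum_O(s+1)_{j(O)}\,h_O(s)^2
\]
is a polynomial identity. At $s=-1$ the coefficient is $1$ if $j(O)=0$, and $0$ otherwise.

For part 3, call a function a quasi-polynomial if it is a polynomial on each residue class modulo $\Lambda$. Partial sums of a quasi-polynomial form a quasi-polynomial whose degree is larger by at most one. Split \eqref{eq:marked} according to the weak order of the layers of the vertices. Arrows force some consecutive occupied layers to be adjacent. Group the occupied layers into maximal blocks of forced adjacency. The blocks have fixed heights, with total at most $3D$, and they may be placed anywhere provided they are disjoint and in the given order. Each component lies in one block. By (F2), the product of the factors in a block is a quasi-polynomial in the position of the block, of degree at most its number of components.

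The position of the marked block is determined by $\lambda$. Sum over the positions of the blocks below it, starting with the lowest, and over those above it, starting with the highest. Each sum runs from a fixed endpoint to the position of the next block, up to a constant shift. The bounds on $\lambda$ leave room for all the blocks. So the result is a quasi-polynomial in $\lambda$. Its degree is at most the number of components plus the number of blocks, which is at most $6D$. The coefficients are polynomials in $s$, so this also holds at $s=-1$.
\end{proof}

\subsection{Checking Positivity}
\begin{lemma}\label{lem:markov}
If $q$ has degree at most $k\geq 1$ and is nonnegative at $1,\dots,T$, where $T\ge20k^2$, then $\sum_{t=0}^Tq(t)\ge0$.
\end{lemma}
\begin{proof}
Let $M$ be the maximum of $|q|$ on $[0,T]$. Markov's inequality gives $|q'|\le2k^2M/T\le M/10$ on this interval. Two of the integers $1,\dots,T$ lie within distance $2$ of a point where $|q|=M$. Hence $\sum_{t=1}^Tq(t)\ge1.6M\ge|q(0)|$.
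\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointer}]
For each $r$ with $3D\le r<9D$, consider $q(t)=Q(r+t\Lambda)$ for $0\le t\le W-1=20(6D)^2$. All these layers are at most $H-1-3D$. By Lemma \ref{lem:Q}, $q$ is a polynomial of degree at most $6D$ which is nonnegative at $1,\dots,W-1$. By Lemma \ref{lem:markov}, these terms of \eqref{eq:sum} have a nonnegative sum. All remaining terms are nonnegative by Lemma \ref{lem:Q}. So $\E[g^2]\ge0$, and Lemma \ref{lem:equations} completes the proof.
\end{proof}

\subsection{From Pointers to an Ordering Language}
\begin{corollary}\label{cor:degree}
If $\Gamma$ pp-constructs $\Rmin$, then there are arbitrarily large infeasible instances on $N$ elements which need SOS degree $\Omega(N^{1/10})$.
\end{corollary}
\begin{proof}
Let $J$ have elements $b_{u,j}$ for $u\in[n]$ and $0\le j<n$, with the constraints
\[
b_{u,j-1}>\min(b_{j,0},\,b_{u,j})\quad(1\le j<n),\qquad b_{u,n-1}>\min(b_{n,0},\,b_{n,0}).
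\]
No element can be minimal, so $J$ is infeasible. So is $\psi(J)$, where $\psi$ is the formula in the pp-construction. It has $N=O(n^2)=O(D^{10})$ elements.

For a set $U\subseteq[n]$ of constant size, a \emph{view} of $U$ consists of a target $f(u)$ for each $u\in U$, together with a weak order on $U\cup f(U)$ in which each $f(u)$ is below $u$. Modulo the pointer equations, in constant degree, the indicators of the views of $U$ are orthogonal idempotents which sum to $1$. Each of them is also the sum of the indicators of its extensions to any larger set of constant size.

A view orders the elements $b_{u,j}$ with $u\in U$ as follows. Call $b_{u,j}$ active if $j<f(u)$. Order the active elements by the position of $u$, and then by decreasing $j$. Put all inactive elements in one class at the top. This satisfies each constraint of $J$ among these elements. Indeed, if $b_{u,j-1}$ is inactive or $j=f(u)$, then $b_{u,j-1}$ is above $b_{j,0}$, and otherwise it is above $b_{u,j}$.

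The homomorphism from $\Rmin$ to $\psi$, together with a choice of witnesses for the quantifiers, expresses each element of $\psi(J)$ as one of finitely many functions of at most three elements of $J$. Extend these functions arbitrarily to all triples. By Ramsey's theorem, there is an infinite set of integers on which the comparison of any two such function values depends only on the relative order of their arguments. Realizing views in this set, we see that each comparison variable of $\psi(J)$ is determined by a view of at most six indices. Moreover, each clause of $\psi(J)$ holds under every view of the $O(1)$ indices behind it.

Replace each comparison variable by the sum of the indicators of the views which make it true. The clauses and Boolean equations of $\psi(J)$ become constant degree combinations of the pointer equations. So a degree $d$ refutation of $\psi(J)$ gives a degree $O(d)$ refutation of the pointer equations. By Theorem \ref{thm:pointer}, $d=\Omega(D)$.
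\end{proof}

\section{The Size Lower Bound}\label{sec:size}
Consider a system of linear equations over $\F_2$ on $N$ variables. The \emph{boundary} of a set $E$ of equations is the set of variables which occur in exactly one of them. We call the system a \emph{$\kappa$-expander} if each equation has at most three variables, each variable is in $O(1)$ equations, and for some constant $\delta>0$, every set $E$ of at most $\delta N$ equations has at least $\kappa|E|$ boundary variables. Distances are measured in the graph which joins variables that share an equation.

\begin{lemma}\label{lem:distance}
If a connected set $E$ of equations meets $t\ge2$ sets of variables whose pairwise distances exceed $2R$, then $|E|\ge tR$.
\end{lemma}
\begin{proof}
For each of the sets and each $a=1,\dots,R$, connectivity gives an equation of $E$ with variables at distances $a-1$ and $a$ from that set. These $tR$ equations are distinct.
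\end{proof}

\subsection{The Hard Instance}
\begin{lemma}\label{lem:triples}
For all large $N$, there is a set $J$ of triples on $N$ variables which is infeasible as an instance of $\X$ and which is a $\frac12$-expander when viewed as a system of equations. Every nonempty set of at most $\delta N$ triples has at least two boundary variables.
\end{lemma}
\begin{proof}
Choose $CN$ independent uniformly random triples, where $C$ is a large constant. The expected number of sets of $e$ triples which cover fewer than $7e/4$ variables is at most $(O(1)\cdot(e/N)^{1/4})^e$. So for small $\delta$, with high probability there is no such set with $e\le\delta N$. Each set of $e\le \delta N$ triples then has at least $2\lceil7e/4\rceil-3e\ge\max(2,e/2)$ boundary variables.

If $|S|\ge N/2$, a triple lies inside $S$ with probability at least $1/9$. If $N/4\le|S|\le3N/4$, a triple has exactly one variable in $S$ with probability at least $1/9$. By Chernoff and union bounds, with high probability every such $S$ has at least $CN/10$ triples of the stated kind. Delete all triples which contain a variable of degree more than $\Delta$. For a large constant $\Delta$, with probability at least $1/2$ we delete fewer than $CN/10$ triples. Then every such $S$ keeps one.

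Suppose that some values satisfy $\X$ on all remaining triples. Let $S_<$ and $S_\le$ be the sets of variables whose values are below the median and at most the median, so that $|S_<|\le N/2\le|S_\le|$. No triple has exactly one variable in either set, since its minimum is attained twice. Hence $|S_<|<N/4$ and $|S_\le|>3N/4$. So more than $N/2$ variables take the median value, and some triple has three equal values. This contradicts $\X$.
\end{proof}

Color the variables with a constant number $L$ of colors so that variables of the same color are at distance more than $8$. Give each variable $v$ a vector $y_v\in\F_2^L$ of unknowns, except that the coordinate indexed by the color of $v$ is fixed to $1$. In particular, $y_v$ is never zero. Let $\Sigma$ be the system of scalar equations given by $y_u+y_v+y_w=0$ for all triples $\{u,v,w\}\in J$.

\begin{lemma}\label{lem:sigma}
$\Sigma$ is a $\frac14$-expander.
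\end{lemma}
\begin{proof}
Boundaries add over coordinates and over connected components in $J$. So consider the equations for one coordinate $c$ and a connected set $E$ of at most $\delta N$ triples. In $J$, the set $E$ has $\beta\ge\max(2,|E|/2)$ boundary variables. Suppose that it contains $t$ variables of color $c$. At least $\beta-t$ boundary variables remain in $\Sigma$. If $t\le1$, then $\beta-t\ge\beta/2$. If $t\ge2$, then $t\le|E|/4$ by Lemma \ref{lem:distance}. In both cases $\beta-t\ge|E|/4$.
\end{proof}

\subsection{Restricting Monomials in the Comparison Variables}
\begin{theorem}\label{thm:size}
Let $\Sigma$ be a $\frac14$-expander on $N$ variables $y$. Suppose each element $i$ of an instance has a value $a_i(y)\in\Q$ which depends on $O(1)$ variables, and each variable is used by $O(1)$ elements. Suppose that for each constraint there are $O(1)$ equations of $\Sigma$ which imply that these values satisfy it. Then every SOS refutation of the instance has size $2^{\Omega(N)}$.
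\end{theorem}
\begin{proof}
Write $\chi_S=(-1)^{\sum_{v\in S}y_v}$, and let $w=\lfloor\delta N/16\rfloor$. For $|S|\le w$, set $\E[\chi_S]=(-1)^\sigma$ if the equation $\sum_{v\in S}y_v=\sigma$ is the sum of at most $4|S|$ equations of $\Sigma$. Otherwise set $\E[\chi_S]=0$. These are the degree $w$ pseudo-expectation values of Grigoriev \cite{Gri1} and Schoenebeck \cite{Sch}. On any set of at most $w/2$ variables, they give the uniform distribution on an affine subspace which satisfies the equations of $\Sigma$ inside that set. We call this the \emph{local distribution}. Let $b=O(1)$ bound the number of variables used by any two elements.

\medskip\noindent\emph{Independence.}
Put $R=4b+1$. Consider sets of at most $b$ variables whose pairwise distances exceed $2R$ and whose total size is at most $w/2$. We claim that they are mutually independent under the local distribution. Suppose the sum of a set $E$ of at most $2w$ equations is supported on their union. Then the same is true for each connected component $E'$ of $E$. If $E'$ met $t\ge2$ of the sets, Lemma \ref{lem:distance} and expansion would give $tR\le|E'|\le4bt$, which is false. So the sum of each component is supported on one set. The affine subspace is therefore a product, as claimed.

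\medskip\noindent\emph{The restriction.}
Choose each variable independently with probability $p=w/(8N)$. With probability $1-2^{-\Omega(N)}$, at most $w/4$ variables are chosen. In that case, let $\rho$ assign them values drawn from their local distribution. There is a constant $c>0$ with the following property.
\begin{quote}
$(*)$ Take $t$ functions, each determined by the values of at most two elements, with no element used twice. Suppose each of them is zero with positive local probability. Then the probability that $\rho$ is defined and makes none of them identically zero is at most $2^{-ct}$.
\end{quote}
Indeed, by the degree bounds, we can greedily select $\Omega(t)$ of the functions whose sets of variables are at pairwise distance more than $2R$. The variables of each one are all chosen with probability at least $p^b$, independently. Given the chosen set, those functions whose variables were all chosen vanish independently, each with probability at least $2^{-b}$.

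\medskip\noindent\emph{The substitution.}
Redefine each $a_i$ on inputs of local probability zero so that every value it takes has positive local probability. Replace $x_{ij}$ by the indicator of $a_i(y)<a_j(y)$. If this event has local probability $0$ or $1$, use that constant instead. A refutation becomes an identity
\begin{equation}\label{eq:identity}
-1=\sum_Cf_Cv_C+\sum_jg_j^2
\end{equation}
which holds for all $y\in\F_2^N$. Each $v_C$ is now a Boolean function of $O(1)$ variables. Our changes affected only events of local probability zero, so $\E[v_C^2]=0$.

\medskip\noindent\emph{The effect on one monomial.}
Choose constants $\beta,\gamma>0$ with $b\beta N\le w/8$, $\gamma\le\beta/2$ and $2b\gamma\le c\beta/2$. Let $M$ be a monomial of the original refutation which does not become zero under the substitution. Join two elements by an edge if $M$ has a nonconstant factor comparing them. Each such factor is zero with positive local probability.

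If this graph has a matching of size at least $\gamma N$, then by $(*)$, $\rho$ makes $M$ zero except with probability $2^{-c\gamma N}$.

Otherwise the graph has a vertex cover $Z$ with $|Z|\le2\gamma N$. Splitting according to the values $\alpha$ of the elements of $Z$, we can write
\[
M=\sum_\alpha[a_Z=\alpha]\prod_{j\notin Z}\phi_{\alpha,j}(a_j).
\]
Here each $\phi_{\alpha,j}$ is Boolean, and there are at most $2^{2b\gamma N}$ terms. Each factor $\phi_{\alpha,j}(a_j)$ is either identically $1$ or is zero with positive local probability. By $(*)$ and a union bound, except with probability $2^{-c\beta N/2}$, the restriction makes zero every term with more than $\beta N$ factors of the second kind. Each remaining term depends on at most $b(2\gamma+\beta)N\le w/4$ variables.

In both cases, except with probability $2^{-\Omega(N)}$, the restriction of $M$ has degree at most $w/4$ in $y$.

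\medskip\noindent\emph{The contradiction.}
If the refutation has size at most $2^{\epsilon N}$ for a small enough constant $\epsilon>0$, then one $\rho$ works for all its monomials. Let $1_\rho$ be the indicator of agreeing with $\rho$. Then $\E[1_\rho]>0$, and all the functions $1_\rho f_C$ and $1_\rho g_j$ have degree at most $w/2$. Multiplying \eqref{eq:identity} by $1_\rho$ and applying $\E$ gives
\[
-\E[1_\rho]=\sum_C\E[(1_\rho f_C)v_C]+\sum_j\E[(1_\rho g_j)^2]\ge0,
\]
since the first sum vanishes by Cauchy--Schwarz. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:size}
If $\Gamma$ pp-constructs $\X$ or $\One$, then there are arbitrarily large infeasible instances on $n$ elements which need SOS size $2^{\Omega(n)}$.
\end{corollary}
\begin{proof}
Let $A_L$ be the relation $y+y'+y''=0$ on the finite set $\F_2^L\setminus\{0\}$. Sending a vector to the position of its first $1$ is a homomorphism from $A_L$ to $\X$. Indeed, at the first position where any of the three vectors is nonzero, exactly two are.

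In both cases there is a pp-formula $\psi$ with homomorphisms $A_L\to\psi\to\X$. If $\Gamma$ pp-constructs $\X$, use the formula for $\X$. If $\Gamma$ pp-constructs $\One$, then it pp-constructs $A_L$, and we use the formula for $A_L$.

Take $J$ from Lemma \ref{lem:triples}. The instance $\psi(J)$ has $n=\Theta(N)$ elements, and it is infeasible because $\psi\to\X$. The homomorphism $A_L\to\psi$ gives a value to each element attached to a variable $v$, as a function of $y_v$. For each triple, choose witnesses for the quantified elements as a function of its three vectors, using arbitrary values if the vectors do not sum to zero. The constraints in this copy of $\psi$ hold whenever the $L$ equations of the triple do. By Lemma \ref{lem:sigma}, Theorem \ref{thm:size} applies.
\end{proof}

\section{Putting Everything Together}\label{sec:together}
\begin{proof}[Proof of Theorem \ref{thm:main}]
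The three conditions on $\Gamma$ cover all possibilities. In case 1, the first part of Theorem \ref{thm:BR} and Proposition \ref{prop:const} give resolution refutations of constant width, and hence SOS refutations of constant degree and polynomial size. In case 2, the second part of Theorem \ref{thm:BR} and Theorem \ref{thm:poly} give the size upper bound, and Corollary \ref{cor:degree} gives the degree lower bound. Case 3 is Corollary \ref{cor:size}. No two of these conclusions can hold together, so the cases are disjoint.
\end{proof}

\section{Conclusion}
We have classified all ordering languages by the size and degree of their SOS refutations. Among these languages, the gap between size and degree found in \cite{Pot20} has a single source. A language with short refutations needs more than constant degree exactly when it can express the ordering principle, and then it needs polynomial degree. Our bounds do not determine the exponent in this case. They also do not show that the trade-off of \cite{AH} is tight, or cover the graph ordering principle on arbitrary expanders, which are the two specific questions asked in \cite{Pot20}. The classification suggests the following further questions.
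\begin{enumerate}
\item Which exponents occur for the degree in case 2? For $\Rmin$, our bounds are $1/10$ and $1/3$.
\item Does the same trichotomy hold for all first-order reducts of finitely bounded homogeneous structures, such as the CSPs of phylogenetic trees?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Aar} S. Aaronson. Lower bounds for local search by quantum arguments. \emph{SIAM J. Comput.}, 2006.
\bibitem{Ale} M. Alekhnovich. Lower bounds for $k$-DNF resolution on random 3-CNFs. \emph{Comput. Complexity}, 2011.
\bibitem{AH} A. Atserias and T. Hakoniemi. Size-degree trade-offs for sums-of-squares and Positivstellensatz proofs. \emph{CCC}, 2019.
\bibitem{ALN} A. Atserias, M. Lauria and J. Nordstr\"om. Narrow proofs may be maximally long. \emph{ACM Trans. Comput. Logic}, 2016.
\bibitem{AO} A. Atserias and J. Ochremiak. Proof complexity meets algebra. \emph{ACM Trans. Comput. Logic}, 2019.
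\bibitem{BOP} L. Barto, J. Opr\v{s}al and M. Pinsker. The wonderland of reflections. \emph{Israel J. Math.}, 2018.
\bibitem{BD} M. Bodirsky and V. Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{J. Comput. System Sci.}, 2013.
\bibitem{BK1} M. Bodirsky and J. K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM}, 2010.
\bibitem{BK2} M. Bodirsky and J. K\'ara. A fast algorithm and Datalog inexpressibility for temporal reasoning. \emph{ACM Trans. Comput. Logic}, 2010.
\bibitem{BR} M. Bodirsky and J. Rydval. On the descriptive complexity of temporal constraint satisfaction problems. arXiv:2002.09451. Conference version with W. Pakusa, \emph{LICS}, 2020.
\bibitem{BG} M. L. Bonet and N. Galesi. Optimality of size-width tradeoffs for resolution. \emph{Comput. Complexity}, 2001.
\bibitem{DMR} S. Dantchev, B. Martin and M. Rhodes. Tight rank lower bounds for the Sherali--Adams proof system. \emph{Theoret. Comput. Sci.}, 2009.
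\bibitem{GL} N. Galesi and M. Lauria. Optimality of size-degree tradeoffs for polynomial calculus. \emph{ACM Trans. Comput. Logic}, 2010.
\bibitem{Gri1} D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoret. Comput. Sci.}, 2001.
\bibitem{Gri2} D. Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity}, 2001.
\bibitem{Kra} J. Kraj\'{\i}\v{c}ek. Uniform families of polynomial equations over a finite field and structures admitting an Euler characteristic of definable sets. \emph{Proc. London Math. Soc.}, 2000.
\bibitem{Kri} B. Krishnamurthy. Short proofs for tricky formulas. \emph{Acta Inform.}, 1985.
\bibitem{Pot19} A. Potechin. Sum of squares lower bounds from symmetry and a good story. \emph{ITCS}, 2019.
\bibitem{Pot20} A. Potechin. Sum of squares bounds for the ordering principle. \emph{CCC}, 2020.
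\bibitem{RSST} A. Raymond, J. Saunderson, M. Singh and R. Thomas. Symmetric sums of squares over $k$-subset hypercubes. \emph{Math. Program.}, 2018.
\bibitem{Sch} G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. \emph{FOCS}, 2008.
\bibitem{SBI} N. Segerlind, S. Buss and R. Impagliazzo. A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. \emph{SIAM J. Comput.}, 2004.
\bibitem{Sta} G. St\aa lmarck. Short resolution proofs for a sequence of tricky formulas. \emph{Acta Inform.}, 1996.
\bibitem{TZ} J. Thapper and S. \v{Z}ivn\'y. The limits of SDP relaxations for general-valued CSPs. \emph{ACM Trans. Comput. Theory}, 2018.
\end{thebibliography}
\end{document}
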